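# On the monotonicity problem for kinetically constrained models

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study how the time scales of a kinetically constrained model on $\mathbb Z^d$ depend on the equilibrium density $q$ of vacancies. For every update family and every dimension we prove that the relaxation time and the mean infection time are non-increasing in $q$, and strictly decreasing wherever they are finite. The mean infection time is also continuous for every update family if $d\le3$. The relaxation time is continuous for all one dimensional models and, in every dimension, for the East, North-East, FA-1f and FA-2f models. The main ingredient is a differential inequality for the spectral gap. Along the way we bound the mean infection time from below by the second moment of the bootstrap percolation time. We also show that FA-2f has a uniform spectral gap on all irreducible components of all boxes.

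## 1. Introduction

Kinetically constrained models (KCM) are interacting particle systems on $\{0,1\}^{\mathbb Z^d}$ designed to reproduce the slowing down of a liquid near its glass transition (see [6, 13] and references therein). Each vertex is resampled at rate one, provided that a prescribed pattern of vacancies is present around it. The new state is a vacancy ("0") with probability $q$ and a particle ("1") with probability $p=1-q$. The corresponding product measure is reversible, and $q/p=e^{-\beta}$ at inverse temperature $\beta$.

Much is known about the divergence of the time scales as $q\to0$. Comparing two *fixed* temperatures is a different matter, because KCM are not attractive. An additional vacancy may allow its neighbours to be filled, so the graphical construction does not order the processes. In this paper we show that cooling nevertheless slows down every KCM. Precise statements are in Section 2.

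### 1.1 Notation

- $\mu=\mu_q$, $q\in(0,1)$, is the product measure with vacancy density $q$, and $\mu_x$ is the average over $\omega_x$. Unless stated otherwise, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ refer to $L^2(\mu)$.
- $\mathcal F_\Lambda$ is the space of functions of the spins in $\Lambda$. A function is *local* if it belongs to $\mathcal F_\Lambda$ for some finite $\Lambda$. A *box* is a product of finite intervals.
- $e_xf(\omega)$ is the value of $f$ after $\omega_x$ has been set to $0$, and $\Delta_xf=e_xf-f$.

### 1.2 The process and its bootstrap map

An *update family* $\mathcal U$ is a finite non-empty collection of finite non-empty subsets of $\mathbb Z^d\setminus\{0\}$, called *rules*. Fix $R\ge1$ such that all rules lie in $[-R,R]^d$, and put $N=(2R+1)^d$. The constraint $c_x(\omega)$ equals $1$ if $\omega$ vanishes on $x+U$ for some $U\in\mathcal U$, and $0$ otherwise. Thus $c_x$ does not depend on $\omega_x$, and $e_yc_x\ge c_x$ for all $y$.

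The rules of FA-$j$f are the sets of $j$ nearest neighbours of the origin. The East model has the rules $\{-\mathbf e_1\},\dots,\{-\mathbf e_d\}$. The North-East model has the single rule $\{-\mathbf e_1,\dots,-\mathbf e_d\}$.

The operator $h_x=c_x(1-\mu_x)$ is an orthogonal projection. The KCM has generator $-\sum_xh_x$ and Dirichlet form
$$
\mathcal D(f)=\mathcal D_q(f)=\sum_x\|h_xf\|^2=q\sum_x\mu\big(c_x(\Delta_xf)^2\big).\tag{1.1}
$$

The *bootstrap map* $\mathcal B$ simultaneously empties all vertices with $c_x=1$. Let
$$
\tau^{\rm BP}=\min\{n\ge 0:(\mathcal B^n\omega)_0=0\},\qquad \vartheta_n(q)=\mu_q(\tau^{\rm BP}>n).
$$
Let $\tilde q$ be the infimum of those $q$ for which $\vartheta_n(q)$ decays exponentially, with $\tilde q=1$ if there are none.

### 1.3 Structure of the paper

- Section 2 states the problem and the three main theorems.
- Section 3 develops the tools, and Section 4 deduces the theorems from them.
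- Section 5 proves Proposition 3.3, on relaxation inside irreducible components.
- The Appendix contains two lemmas on bootstrap percolation.

## 2. The monotonicity problem and main results

Let $\tau_0$ be the first time at which the origin is vacant. The spectral gap, the relaxation time and the mean infection time are
$$
\gamma(q)=\inf_{f\text{ local, non-constant}}\frac{\mathcal D(f)}{\operatorname{Var}(f)},\qquad T_{\rm rel}(q)=\frac1{\gamma(q)},\qquad m(q)=\mathbb E_{\mu_q}(\tau_0).
$$
For every $\mathcal U$ it is known that
$$
q>\tilde q\quad\Longrightarrow\quad\gamma(q)>0\tag{2.1}
$$
(see [11] for $d=2$ and [13, Chapter 3] in general). The problem is whether $T_{\rm rel}$ and $m$ are monotone in $q$ for every $\mathcal U$. A companion question is whether they are continuous as maps into $(0,\infty]$.

**Theorem 1.** *Fix $d\ge1$ and any update family.*

*(A) $T_{\rm rel}$ is non-increasing on $(0,1)$, and strictly decreasing where it is finite.*

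*(B) The function $q\mapsto\frac{q}{1-q}\,m(q)$ is non-increasing on $(0,1)$.*

**Remark 2.1.** The two questions are not ours. We recall them as a conjecture in the monograph [13], although we have not been able to check its wording. For the East model, weak monotonicity of $T_{\rm rel}$ follows from [8, Proposition 3.4], by which enlarging the single site state space does not change the gap. That argument needs oriented constraints. The analogous comparison for FA-1f in [15] loses a factor $q$. We know of no earlier proof of monotonicity of $T_{\rm rel}$ for a non-oriented model.

The second result concerns the continuity of $m$.

**Theorem 2.** *For every update family, $T_{\rm rel}(q)<\infty$ if and only if $q>\tilde q$, and $m$ is finite and continuous on $(\tilde q,1)$. If $d\le3$, then $m(q)=\infty$ for $q\le\tilde q$, and $m$ is continuous on all of $(0,1)$.*

**Remark 2.2.** For $d=2$, it was shown in [11] that $m=\infty$ below $\tilde q$. The case $d=3$ needs the quadratic bound of Proposition 3.2, which improves on the linear comparison with $\tau^{\rm BP}$ in [16, Lemma 4.3]. For East, and for FA-$j$f with $j\le d$, one has $\tilde q=0$ [6]. For these models $m$ is therefore continuous in every dimension.

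Finally we consider the continuity of the relaxation time.

**Theorem 3.** *Suppose that $d=1$, or that $\mathcal U$ consists of a single rule, or that $\mathcal U$ is the East, FA-1f or FA-2f family. Then $T_{\rm rel}$ is continuous on $(0,1)$, and $\log T_{\rm rel}$ is locally Lipschitz on $(\tilde q,1)$.*

**Remark 2.3.** Theorem 1 settles monotonicity completely, whereas our answer on continuity is partial. We do not prove that $T_{\rm rel}$ is continuous for an arbitrary family. For $d\ge4$ we do not prove that $m$ is continuous on $(0,\tilde q]$.

We will use two standard facts about $\tau_0$ (see e.g. [20] and [9, Section 3.1]). The process killed at $\tau_0$ is symmetric, and the local functions vanishing on $\{\omega_0=0\}$ form a core for its Dirichlet form. Such functions satisfy $\operatorname{Var}(f)\ge q\|f\|^2$. The spectral theorem then gives
$$
m(q)=\sup\{2\mu(f)-\mathcal D(f):\ f\text{ local},\ f=0\text{ on }\{\omega_0=0\}\},\tag{2.2}
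$$
$$
\mathbb P_\mu(\tau_0>t)\le e^{-q\gamma(q)t}.\tag{2.3}
$$
By their variational formulas, both $T_{\rm rel}$ and $m$ are lower semicontinuous in $q$.

## 3. Three key tools

### 3.1 A differential inequality for the spectral gap

For a finite non-empty $\Lambda$, let $\gamma_\Lambda(q)$ be the minimum of $\mathcal D(f)/\operatorname{Var}(f)$ over non-constant $f\in\mathcal F_\Lambda$. Then $\gamma_\Lambda\downarrow\gamma$ as $\Lambda\uparrow\mathbb Z^d$. Each $\gamma_\Lambda$ is locally Lipschitz, being the minimum of a compact family of smooth functions of $q$. Put $\bar c=\mu(c_0)\in(0,1)$ and $\Lambda_0=[-R,R]^d$.

**Proposition 3.1.** *We have $\gamma_{\Lambda_0}<\bar c$. For every finite $\Lambda\supset\Lambda_0$ and almost every $q$,*
$$
\gamma_\Lambda'(q)\ge\frac{(\bar c-\gamma_{\Lambda_0})^2}{(N+1)\,q}\,\gamma_\Lambda(q).
$$

*Proof.* Fix a point $q$ of differentiability and write $\lambda=\gamma_\Lambda(q)$. Take a minimiser $f$ with $\mu(f)=0$ and $\|f\|=1$. It satisfies
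$$
\mathcal D(f,g)=\lambda\langle f,g\rangle\qquad\forall g\in\mathcal F_\Lambda.\tag{3.1}
$$
As a function of the density, the Rayleigh quotient of this fixed $f$ lies above $\gamma_\Lambda$ and touches it at $q$. Since $\mu(f)=0$, it follows that
$$
\gamma_\Lambda'(q)=\partial_q\mathcal D(f)-\lambda\,\partial_q\mu(f^2).
$$

For local $F$, Russo's formula reads $p\,\partial_q\mu(F)=\sum_y\mu(e_yF-F)$. The operators $e_y$ and $\Delta_x$ commute, also when $x=y$, and $e_yc_x\ge c_x$. Therefore
$$
e_y\big[c_x(\Delta_xf)^2\big]\ge c_x(\Delta_xe_yf)^2.
$$
Using (1.1) and $\mathcal D(f)=\lambda\|f\|^2$, we get
$$
p\,\gamma_\Lambda'(q)\ge\frac pq\,\lambda+\sum_{y\in\Lambda}\Big(\mathcal D(e_yf)-\lambda\|e_yf\|^2\Big).
$$
Now write $e_yf=f+\Delta_yf$. The terms involving $f$ cancel by (3.1). The definition of $\lambda$, applied to $\Delta_yf\in\mathcal F_\Lambda$, then gives
$$
\mathcal D(e_yf)-\lambda\|e_yf\|^2=\mathcal D(\Delta_yf)-\lambda\|\Delta_yf\|^2\ge-\lambda\,\mu(\Delta_yf)^2.
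$$
The functions $\varphi_y=(p-\omega_y)/\sqrt{pq}$ are orthonormal, and $\mu(\Delta_yf)=\sqrt{p/q}\,\langle f,\varphi_y\rangle$. Hence
$$
\gamma_\Lambda'(q)\ge\frac\lambda q\,(1-W),\qquad W:=\sum_{y\in\Lambda}\langle f,\varphi_y\rangle^2\le1.\tag{3.2}
$$

This already proves monotonicity. To bound $1-W$ from below, let $\chi_y=(c_y-\bar c)\varphi_y$. Since $\mathcal D(f,\varphi_y)=\langle f,c_y\varphi_y\rangle$, equation (3.1) gives
$$
(\lambda-\bar c)\langle f,\varphi_y\rangle=\langle f,\chi_y\rangle,\qquad y\in\Lambda.
$$
Each $\chi_y$ has norm at most one and is orthogonal to every $\varphi_z$. It is also orthogonal to $\chi_z$ when $\|y-z\|_\infty>R$. The Gram matrix of the $\chi_y$ therefore has norm at most $N$, and
$$
(\bar c-\lambda)^2W\le N\Big\|f-\sum_y\langle f,\varphi_y\rangle\varphi_y\Big\|^2=N(1-W).
$$
Since $0\le\lambda\le\mathcal D(\varphi_0)=\bar c<1$, we obtain $1-W\ge(\bar c-\lambda)^2/(N+1)$.

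Finally, $\mathcal D(\varphi_0,\chi_0)=\bar c(1-\bar c)>0$ while $\langle\varphi_0,\chi_0\rangle=0$. By (3.1), $\varphi_0$ is not a minimiser in $\Lambda_0$. So $\lambda\le\gamma_{\Lambda_0}<\bar c$, and (3.2) gives the claim. ∎

### 3.2 A quadratic lower bound on the mean infection time

**Proposition 3.2.** *Let $\kappa=(R+1)^d$. For every $q$,*
$$
\sum_{n\ge1}n\,\vartheta_{2\kappa n}(q)\le5N^2\,m(q).
$$
*In particular $\mu\big((\tau^{\rm BP})^2\big)\le C(d,R)\,(1+m(q))$. Moreover, if $\gamma(q)>0$ then $\vartheta_n(q)$ decays exponentially.*

The proof combines the detectability lemma, as proved in [3], with a polynomial approximation. This combination is due to Gosset and Huang [10], and it was applied to dynamical exponents in [17].

*Proof.* Split $\mathbb Z^d$ into the $\kappa$ residue classes modulo $R+1$. The projections $h_x$ within one class commute. Let $\Pi_i$ be the product of the $1-h_x$ over the $i$-th class, and let $\Pi_0$ be multiplication by $\mathbb 1_{\{\omega_0=1\}}$. All these operators are orthogonal projections that map local functions to local functions. Set
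$$
\Pi=\Pi_0\Pi_1\cdots\Pi_\kappa,\qquad K=\Pi^*\Pi.
$$

We first show that every local $\psi$ satisfies
$$
\mathcal D(\Pi\psi)\le N^2\langle\psi,(1-K)\psi\rangle.\tag{3.3}
$$
List the $h_x$, for $x$ in a large box, followed by $1-\Pi_0$, in their order of application. Call the list $Q_1,\dots,Q_M$. Put $\psi_0=\psi$ and $\psi_j=(1-Q_j)\psi_{j-1}$, so that $\psi_M=\Pi\psi$ and $Q_i\psi_i=0$.

If $Q_i$ and $Q_j$ commute, then $\|Q_i\psi_j\|\le\|Q_i\psi_{j-1}\|$. In any case $\|Q_i\psi_j\|\le\|Q_i\psi_{j-1}\|+\|Q_j\psi_{j-1}\|$. Each $Q_i$ commutes with all but at most $N$ of the others. By Cauchy–Schwarz,
$$
\sum_i\|Q_i\psi_M\|^2\le N^2\sum_j\|Q_j\psi_{j-1}\|^2=N^2\big(\|\psi\|^2-\|\psi_M\|^2\big),
$$
which proves (3.3).

Let $\rho$ be the spectral measure of $K$ on $[0,1]$ associated with the constant function $1$. Take $\psi=\sum_{t=1}^TK^t1$ and $f=\Pi\psi$, which vanishes on $\{\omega_0=0\}$. Since $\Pi1=\Pi_01$, we have $\mu(f)=\langle K1,\psi\rangle$. Moreover,
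$$
\langle\psi,(1-K)\psi\rangle=\langle\psi,(K-K^{T+1})1\rangle\le\mu(f).
$$
Insert $f/N^2$ in (2.2) and let $T\to\infty$. This gives
$$
N^2m(q)\ge\int\frac{s^2}{1-s}\,\rho(ds).\tag{3.4}
$$

For $i\ge1$, $\Pi_i$ is a Markov kernel that sends $\omega$ to a configuration whose vacancies are among those of $\mathcal B\omega$. Hence $K^j1=1$ on $\{\tau^{\rm BP}>2\kappa n\}$ for all $j\le n$. Define the Fejér polynomial $F_n$, of degree $n-1$, by
$$
F_n(\cos\alpha)=\Big(\frac{\sin(n\alpha/2)}{n\sin(\alpha/2)}\Big)^2.
$$
As $F_n(1)=1$, the function $KF_n(K)1$ equals one on that event. Therefore
$$
\vartheta_{2\kappa n}\le\int s^2F_n(s)^2\,\rho(ds).
$$
With $L^2=2/(1-s)$ we have $0\le F_n(s)\le\min(1,L^2/n^2)$. It follows that
$$
\sum_nnF_n(s)^2\le\tfrac52L^2=\frac5{1-s}.
$$
Together with (3.4) this proves the first statement.

For the last statement, (3.3) gives $q\gamma\|\Pi\psi\|^2\le N^2(\|\psi\|^2-\|\Pi\psi\|^2)$. Thus $\|K\|<1$ if $\gamma>0$, and $\vartheta_{2\kappa n}\le\|K\|^{2n}$. ∎

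### 3.3 Relaxation inside irreducible components

For a box $A$, let $H_A=\sum_{x\in A}h_x$ and let $P_A$ be the orthogonal projection onto its kernel. Let $\gamma_*(q)$ be the infimum of the non-zero eigenvalues of $H_A$ over all boxes $A$. Equivalently, $\gamma_*$ is the worst spectral gap of the chain in a box, over all boundary conditions and all irreducible components. The next result is proved in Section 5.

**Proposition 3.3.** *For the families of Theorem 3, $\gamma_*$ is bounded away from zero on compact subsets of $(\tilde q,1)$.*

**Remark 3.4.** The new case is FA-2f with $d\ge2$. Such bounds were previously obtained for FA-1f [5] and for all one dimensional models [12].

The link with continuity is the following lemma. It uses the spectral filter of [14] in the same way as the stability theory of frustration-free Hamiltonians [18].

**Lemma 3.5.** *If $\gamma_*\ge\varepsilon>0$ on a compact interval $I\subset(0,1)$, then there is $C$ such that $\gamma(q')\le e^{C|q-q'|}\gamma(q)$ for all $q,q'\in I$.*

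*Proof.* Fix a box $\Lambda$ and let $\Lambda^+$ be its $R$-neighbourhood. Multiplication by $\sqrt{\mu_q}$ transfers all operators to the fixed space $\ell^2(\{0,1\}^{\Lambda^+})$. There $h_x$ is an orthogonal projection acting on the spins within distance $R$ of $x$. It is analytic in $q$, and $\|h_x'\|$ is bounded on $I$. Differentiating $h_x^2=h_x$ shows that $P_Ah_x'P_A=0$ whenever $x\in A$.

Choose a real even Schwartz function $a$ with integral one whose Fourier transform $\hat a(\xi)=\int a(t)e^{i\xi t}dt$ vanishes for $|\xi|\ge\varepsilon$. For a box $A$ with $x\in A\subset\Lambda$, define the self-adjoint operator
$$
W_x^A=\int a(t)\,e^{itH_A}h_x'e^{-itH_A}\,dt.
$$
Then $W_x^AP_A=\hat a(H_A)h_x'P_A=P_Ah_x'P_A=0$.

Let $A_r=\Lambda\cap(x+[-r,r]^d)$ and $Z_r=W_x^{A_r}-W_x^{A_{r-1}}$ for $r\ge0$, where $W_x^{A_{-1}}=0$. The Lieb–Robinson bound for bounded finite range interactions [19] states that, for $r\ge1$,
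$$
\big\|e^{itH_{A_r}}h_x'e^{-itH_{A_r}}-e^{itH_{A_{r-1}}}h_x'e^{-itH_{A_{r-1}}}\big\|\le C_0\|h_x'\|\,e^{C_0|t|-r/C_0},
$$
with $C_0=C_0(d,R)$. Splitting the integral at $|t|=r/(2C_0^2)$ gives $\|Z_r\|\le z_r$. Here $z_r$ does not depend on $x$, $\Lambda$ or $q\in I$, and it decays faster than any power of $r$.

Since $\ker H_{A_r}\subset\ker H_{A_{r-1}}$, we have $Z_rP_{A_r}=0$. Hence
$$
\pm Z_r\le z_r(1-P_{A_r})\le z_r\varepsilon^{-1}H_{A_r}.
$$
Summing over $r$ and $x$, we obtain
$$
\pm\sum_{x\in\Lambda}W_x^\Lambda\le CH_\Lambda,\qquad C=\varepsilon^{-1}\sum_r(2r+1)^dz_r.
$$

Now restrict to the invariant subspace on which $\Lambda^+\setminus\Lambda$ is vacant. By Rellich's theorem, the eigenvalues $\lambda$ and unit eigenvectors $v$ of $H_\Lambda$ can be chosen analytic in $q$. Then
$$
|\lambda'|=|\langle v,H_\Lambda'v\rangle|=\Big|\Big\langle v,\sum_xW_x^\Lambda v\Big\rangle\Big|\le C\lambda.
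$$
Hence the second smallest eigenvalue $\gamma^0_\Lambda$ satisfies the inequality in the statement.

The Dirichlet form with vacant boundary dominates $\mathcal D$ on $\mathcal F_\Lambda$. It coincides with $\mathcal D$ on any given local function once $\Lambda$ is large. So $\gamma^0_\Lambda\to\gamma$ as $\Lambda\uparrow\mathbb Z^d$, and the lemma follows. ∎

## 4. Proof of Theorems 1, 2 and 3

### 4.1 Proof of Theorem 1: (A)

Let $b(q)>0$ be the continuous prefactor in Proposition 3.1. It does not depend on $\Lambda$. Integrating and letting $\Lambda\uparrow\mathbb Z^d$, we get
$$
\gamma(q')\ge\gamma(q)\exp\Big(\int_q^{q'}b(s)\,ds\Big)\qquad\text{for }q<q'.\qquad∎
$$

### 4.2 Proof of Theorem 1: (B)

We discard part of the facilitation and average over the discarded variables. The same device compares Dirichlet eigenvalues of nested domains in [9, Section 3.1].

Let $q<q'$ and $p'=1-q'$. Let $(\xi_x)$ be i.i.d. in $\{0,1\}$ with $\mathbb P(\xi_x=1)=p'/p$. If $\omega\sim\mu_q$ is independent of $\xi$, then the pointwise product $\omega\xi$ has law $\mu_{q'}$.

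Given $f$ admissible in (2.2), put $\bar f(\omega)=\mathbb Ef(\omega\xi)$. Then $\bar f$ is admissible and $\mu_q(\bar f)=\mu_{q'}(f)$. Moreover $\Delta_x\bar f(\omega)=\mathbb E[(\Delta_xf)(\omega\xi)]$, and the integrand vanishes unless $\xi_x=1$. Cauchy–Schwarz and the inequality $c_x(\omega)\le c_x(\omega\xi)$ give
$$
\mathcal D_q(\bar f)\le r\,\mathcal D_{q'}(f),\qquad r=\frac{qp'}{q'p}.
$$
Testing (2.2) with $\bar f/r$ yields $r\,m(q)\ge2\mu_{q'}(f)-\mathcal D_{q'}(f)$. Taking the supremum over $f$ gives $r\,m(q)\ge m(q')$, which is the claim. ∎

### 4.3 Proof of Theorem 2

Suppose first that the convex hull of every rule contains $0$. For each rule $U$ there is then a closed lattice walk with steps in $U$. Let $S$ be the Minkowski sum of the ranges of these walks, each started at $0$. Every $x\in S$ satisfies $(x+U)\cap S\ne\emptyset$ for all $U\in\mathcal U$. So if $S$ is initially occupied, it stays occupied forever. Thus $\tilde q=1$ and $T_{\rm rel}\equiv m\equiv\infty$, and there is nothing to prove.

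Otherwise some rule lies in an open half-space through the origin. Lemma A.1 then gives $\vartheta_n(q)\ge\varepsilon_0n^{1-d}$ for all $q\le\tilde q$. By Proposition 3.2, such $q$ have $\gamma(q)=0$ and
$$
m(q)\ge c\sum_nn^{2-d}
$$
for some $c>0$. The sum diverges if $d\le3$. Together with (2.1), this proves the statements about finiteness of $T_{\rm rel}$ and divergence of $m$.

For fixed $t$, the probability $\mathbb P_{\mu_q}(\tau_0>t)$ is continuous in $q$. To see this, generate the initial state and the coin tosses from uniform variables. Given the clocks, the trajectory of the origin up to time $t$ depends on almost surely finitely many of these variables.

By (2.1), (2.3) and Theorem 1(A), dominated convergence applies on compact subsets of $(\tilde q,1)$. Hence $m$ is finite and continuous there. If $d\le3$ and $0<\tilde q<1$, then $m(\tilde q)=\infty$, and lower semicontinuity gives $m(q)\to\infty$ as $q\downarrow\tilde q$. ∎

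### 4.4 Proof of Theorem 3

On $(\tilde q,1)$ the claim follows from (2.1), Proposition 3.3 and Lemma 3.5. For $q\le\tilde q$ we have $T_{\rm rel}(q)=\infty$ by Theorem 2. Lower semicontinuity gives continuity at $\tilde q$. ∎

## 5. Proof of Proposition 3.3

For $d=1$, [12, Theorem 1] bounds the relaxation time by $(2/q)^{CR^3\log(2/q)}$, with $C$ an absolute constant. That bound holds for every volume, boundary condition and irreducible component. We may therefore assume $d\ge2$.

### 5.1 Single rule families and the East model

Fix a box, a boundary condition and an irreducible component. Let $F$ be the set of vertices that can be updated in some configuration of the component. All other spins are constant on the component.

Suppose $\mathcal U=\{U\}$. For $x\in F$, each vertex of $x+U$ is in $F$ or permanently vacant. So the chain has the transition rates of the KCM in $F$ with vacant boundary. The latter is irreducible, with gap at least $\gamma(q)>0$. Theorem 1(A) makes the bound locally uniform in $q$.

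For East we use a spanning forest, as in [7]. Each $x\in F$ has a predecessor $x-\mathbf e_i$ that is in $F$ or permanently vacant. Retain only the facilitation coming from one such predecessor. This leaves the East chain on a forest with vertex set $F$ and unconstrained roots.

Let $\varphi_S=\prod_{x\in S}\varphi_x$. For $T\subset F$ closed under taking ancestors, the space $\mathcal F_T$ is invariant for this chain. By self-adjointness, so is the span of those $\varphi_S$ for which $S$ has ancestral closure exactly $T$. For $T\neq\emptyset$, these spans form an orthogonal decomposition of the functions of mean zero.

A function $f$ in such a span satisfies $\mu_xf=0$ at any leaf $x$ of $T$. Keep only the updates on the path from the root to $x$. They contribute at least $\gamma_1(q)\|f\|^2$ to the Dirichlet form, where $\gamma_1>0$ is the gap of the one dimensional East model [2]. Hence $\gamma_*\ge\gamma_1$.

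### 5.2 FA-1f and FA-2f: cells and slices

Fix $q_0>0$ and assume $q\ge q_0$. For a box $A$, let $[\omega]_A$ be obtained from $\omega$ by legally emptying vertices of $A$ for as long as possible. Two configurations lie in the same irreducible component of the chain in $A$, or *$A$-component*, exactly when they have the same $[\,\cdot\,]_A$.

We say that $\omega$ *spans* $A$ if $[\omega]_A$ vanishes on $A$. We call $A$ *internally spanned* if this remains true when all vertices outside $A$ are made occupied.

For FA-2f, the vacancies of $[\omega]_A$ in $A$ form a set that is closed under the two-neighbour rule in $A$. Such a set is a union of boxes at mutual $\ell^1$-distance at least $3$ (cf. [1]). We call these boxes *cells*. For FA-1f there is either no cell or the single cell $A$.

On an $A$-component, the chain is a product of independent chains, one for each cell, each restricted to the configurations that span its cell. It is therefore enough to bound the gap on spanning components of boxes.

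Fix a direction $i$ and use "left" and "right" with respect to the coordinate $x_i$. A *slice* of a box $K$ is a set $K_I=\{x\in K:x_i\in I\}$, where $I$ is an interval. We use three observations.

**(a) Domination.** Spanning is preserved by adding vacancies. By Harris' inequality, conditioning on it can only increase the probability of another event with this property. This remains true after fixing some of the spins, and for pairs of independent copies.

**(b) Screening.** Suppose that $\omega$ spans $K$ and that a slice $Q$ of $K$ is internally spanned. Then the part of $K$ on one side of $Q$ can be emptied using only updates in $Q$ and in that part, whatever the configuration on the other side. Indeed, once $Q$ is vacant it is the best possible boundary condition.

**(c) Seeds.** Let $K$ have all sides at most $\ell$, and let $h$ be its largest side in the directions other than $i$. Call a slice of $K$ of width $s=\min(h,\lceil\ell^{1/4}\rceil)$ *standard*. It has two sides at least $s$ and all sides at most $s^4$. By Lemma A.2, it is internally spanned with $\mu$-probability at least $\theta=\theta(q_0,d)>0$.

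### 5.3 The two-block estimate

As in [12], each block is resampled within its own irreducible component.

Let $V$ be a box with all sides at most $\ell$. Fix a boundary condition, and let $\nu$ be the product measure on $V$ conditioned on spanning $V$. Let $I_1,\dots,I_5$ be consecutive intervals of width $w=\lfloor\sqrt\ell\rfloor$ in the $i$-th side of $V$. Set
$$
A=\{x\in V:x_i\le\max I_5\},\qquad B=\{x\in V:x_i\ge\min I_1\},
$$
$$
O=A\cap B,\qquad M=V_{I_2\cup I_3\cup I_4}.
$$
On $L^2(\nu)$, the operators $P_A$ and $P_B$ are the conditional expectations given the $A$-component and the $B$-component. Put
$$
k=\Big\lfloor\frac{w}{2\lceil\ell^{1/4}\rceil}\Big\rfloor,\qquad\eta=(1-\theta^4)^k,\qquad\bar\eta=(\ell^d+1)\eta.
$$
Each interval $I_j$ has room for $2k$ disjoint standard slices of any sub-box of $V$ that crosses it.

**Lemma 5.1.** *Let $\ell$ be large. If $f=P_Af$, $g=P_Bg$, $\nu(f)=0$ and $\nu(f^2)=\nu(g^2)=1$, then $|\nu(fg)|\le5\sqrt{\bar\eta}$.*

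*Proof. Step 1: the closure in $M$ is decided in the overlap.* Let $E_A$ be the event that $[\omega]_A=[\omega]_O$ on $M$, and define $E_B$ likewise. Condition on the $A$-component and consider a cell that meets $M$.

If the cell lies in $O$, then it is emptied by updates in $O$. Otherwise it crosses $I_1$. By (a) and (c), it then has an internally spanned slice in $I_1$ with conditional probability at least $1-\eta$. In that case (b) shows that its part in $M$ is emptied by updates in $O$.

There are at most $\ell^d$ cells. Hence $E_A^c$ has probability at most $\ell^d\eta$ given the $A$-component. The symmetric bound holds for $E_B^c$ given the $B$-component.

On $E_A\cap E_B$, consider the configuration equal to $[\omega]_A$ on $M$ and to its left, and to $[\omega]_B$ on $M$ and to its right. It contains all vacancies of $\omega$, and no occupied vertex of $V$ can be legally emptied in it. Since $\omega$ spans $V$, this configuration vanishes on $V$. Therefore
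$$
E_A\cap E_B\subset G_A\cap G_B,\qquad G_A=\{[\omega]_A=0\text{ on }M\},\quad G_B=\{[\omega]_B=0\text{ on }M\}.
$$

*Step 2: separating the supports.* For $j\in\{2,4\}$, let $S_j$ be the event that $V$ has an internally spanned standard slice in $I_j$. The event $G_A$ is determined by the $A$-component, and on $G_A$ the set $M$ lies in a single cell.

By (a), (c) and Step 1, the event $X_A=E_A^c\cup(G_A\setminus S_4)$ has probability at most $\bar\eta$ given the $A$-component. The same holds for $X_B=E_B^c\cup(G_B\setminus S_2)$ given the $B$-component. Thus $\nu(f^2\mathbb 1_{X_A})$ and $\nu(g^2\mathbb 1_{X_B})$ are at most $\bar\eta$.

Let $\tilde f=f\mathbb 1_{S_4}$ and $\tilde g=g\mathbb 1_{S_2}$. Since $(S_2\cap S_4)^c\subset X_A\cup X_B$ and $\nu(S_4^c)\le\eta$, Cauchy–Schwarz gives
$$
|\nu(fg)-\nu(\tilde f\tilde g)|\le2\sqrt{\bar\eta},\qquad|\nu(\tilde f)|\le\sqrt\eta.\tag{5.1}
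$$
By (b), on $S_4$ we can empty all of $V$ to the left of $I_4$ without changing the $A$-component. So $\tilde f$ depends only on the spins in $V^{\rm r}=\{x\in V:x_i\ge\min I_4\}$. Similarly, $\tilde g$ depends only on the spins in $V^{\rm l}=\{x\in V:x_i\le\max I_2\}$.

*Step 3: decoupling.* We use an exchange argument in the spirit of [4]. Let $\omega,\omega'$ be independent samples of $\nu$, conditioned on two arbitrary admissible configurations in $V^{\rm l}$. Choose $k$ disjoint pairs of adjacent standard slices of $V$ in $I_3$. By (a) and (c), with probability at least $1-\eta$ some pair has both slices internally spanned in both copies.

On this event, take the leftmost such pair. Exchange $\omega$ and $\omega'$ on its right slice and on everything further to the right. By (b), both new configurations span $V$. The exchange preserves the product of the Bernoulli weights, the spins in $V^{\rm l}$ and the choice of the pair. It is therefore a measure preserving involution of this event, and it swaps the two configurations in $V^{\rm r}$.

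Hence any two conditional laws of the spins in $V^{\rm r}$, given those in $V^{\rm l}$, are within $\eta$ in total variation. Ibragimov's covariance inequality for uniformly mixing $\sigma$-algebras then gives
$$
|\operatorname{Cov}_\nu(\tilde f,\tilde g)|\le2\big(\eta\,\nu(\tilde f^2)\,\nu(\tilde g^2)\big)^{1/2}\le2\sqrt\eta.
$$
Together with (5.1) this proves the lemma. ∎

### 5.4 The recursion

We conclude with the bisection scheme of [6]. Put $\delta=5\sqrt{\bar\eta}$, which decays faster than any power of $\ell$. By Lemma 5.1, on functions of mean zero we have $\|P_A+P_B\|\le1+\|P_AP_B\|\le1+\delta$. Hence
$$
(1-\delta)\operatorname{Var}_\nu(f)\le\nu\big((f-P_Af)^2\big)+\nu\big((f-P_Bf)^2\big).\tag{5.2}
$$

Let $\Gamma(\ell_1,\dots,\ell_d)$ be the largest relaxation time on an irreducible component of a box with sides at most $\ell_1,\dots,\ell_d$. Suppose that all $\ell_j\le\ell$ and $\ell_i=\ell$. Let $\Gamma'$ be the same quantity with $\ell_i$ replaced by $3\ell/4$.

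Take $V$ in the first class of boxes, with $i$-th side longer than $3\ell/4$. For large $\ell$ we can place $n=\lfloor\sqrt\ell/20\rfloor$ disjoint overlaps $O$ between the positions $\ell/3$ and $2\ell/3$ of that side. For each choice, $A$ and $B$ have $i$-th side at most $3\ell/4$. The right-hand side of (5.2) is then at most
$$
\Gamma'\,\nu\big(f(H_A+H_B)f\big)=\Gamma'\,\nu\big(f(H_V+H_O)f\big).
$$
Averaging over the $n$ choices and using the reduction to cells, we get
$$
\Gamma(\ell_1,\dots,\ell_d)\le\frac{1+1/n}{1-\delta}\,\Gamma'.
$$
Apply this in each direction in turn. For $\ell\ge\ell_0(q_0,d)$ it gives
$$
\Gamma(\ell,\dots,\ell)\le\big(1+C\ell^{-1/2}\big)^d\,\Gamma(3\ell/4,\dots,3\ell/4).
$$
The product of these factors over the scales $(4/3)^j\ell_0$, $j\ge1$, converges. Finally, $\Gamma(\ell_0,\dots,\ell_0)$ involves finitely many irreducible finite chains, so it is bounded for $q$ in a compact subset of $(0,1)$. ∎

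## Appendix

**Lemma A.1.** *Suppose that some rule lies in an open half-space through the origin. Then there is $\varepsilon_0>0$ such that $\vartheta_n(q)\ge\varepsilon_0n^{1-d}$ for all $n\ge1$ and all $q\in(0,1)$ with $q\le\tilde q$.*

*Proof.* This is a standard finite size criterion (cf. [11]). Call two vertices adjacent if they are within $\ell^\infty$-distance $R$. Suppose $\langle u,y\rangle\le-1$ for all $y$ in a rule $U$. At each step, $\mathcal B$ removes from a finite occupied cluster all vertices at which $\langle u,\cdot\rangle$ exceeds its minimum by less than $1$. A cluster contained in $[-k,k]^d$, $k\ge1$, therefore disappears within $C_1k$ steps.

Hence, if $\tau^{\rm BP}>n+C_1k$, then $\mathcal B^n\omega$ contains an occupied path from $0$ to the complement of $[-k,k]^d$.

Put $L=Rn$. Call $z\in L\mathbb Z^d$ *bad* if $\mathcal B^n\omega$ has a particle at some $x$ with $L\le\|x-z\|_\infty<L+R$. This event has probability at most $C_2n^{d-1}\vartheta_n$, and it depends only on the spins in $z+[-3L,3L]^d$.

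If $k\ge4L$, then $z$ is bad for every cube $z+[0,L)^d$ visited by the path. These cubes form a $*$-connected set of at least $k/L$ elements, including the cube at the origin. If $n^{d-1}\vartheta_n(q)<\varepsilon_0$ with $\varepsilon_0$ small enough, a Peierls bound gives $\vartheta_{n+C_1k}(q)\le2^{-k/L}$.

Since $\vartheta_n$ is a polynomial in $q$, the hypothesis $n^{d-1}\vartheta_n<\varepsilon_0$ persists at slightly smaller densities. So it forces $q>\tilde q$. ∎

**Lemma A.2** (cf. [1]). *Let $d\ge2$ and $q\ge q_0$. For FA-1f and FA-2f, a box with two sides at least $s$ and all sides at most $s^4$ is internally spanned with probability at least $\theta(q_0,d)>0$, uniformly in the integer $s\ge1$.*

*Proof.* It suffices to treat FA-2f. Consider a two dimensional $s\times s$ square at a corner of the box. It is emptied if its corner is vacant and if, for each $k<s$, both segments of length $k$ bordering the $k\times k$ subsquare contain a vacancy.

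Enlarge the square to the whole box by adding at most $ds^4$ layers, one face at a time. Each layer has at least $s$ vertices, and it is emptied as soon as it contains one vacancy. The required probability is therefore at least
$$
q\,(1-p^s)^{ds^4}\prod_{k\ge1}(1-p^k)^2,
$$
which is bounded below uniformly in $s$ and in $q\ge q_0$. ∎
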